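# Optimal heavy-quark scaling of the nuclear longitudinal structure function in eA processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the ratio $R_L=F_L^A/(AF_L^p)$ depends on the quark mass $m$ in the leading-order dipole picture, without choosing a saturation model. For every target with a non-negative dipole gluon distribution, the heavy-quark structure function equals the massless one at an explicit virtuality $Q_H^2$, times an explicit factor, to within 7.7%. This $Q_H^2$ is the unique choice with the smallest worst-case error. For the customary choice $Q^2+4m^2$ the error can reach 50%. Light quarks therefore fix $R_L^{total}$, including charm and bottom, to 3.4%. At a common $x$, these two flavors change the ratio by at most a factor $(1+\sqrt2)/2$, and we give the sharp factor at each $Q^2$. If shadowing grows with the dipole size, it weakens monotonically with $m$. The results hold to all twists and cover the Kharzeev-Levin-Nardi (KLN) gluon distribution.

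## I. Introduction

The gluon distribution of a nucleus is poorly known at small $x$, where nonlinear effects should slow its growth. The longitudinal structure function probes this distribution directly, and the LHeC would measure it far below the $x$ range of present nuclear data [1]. Charm and bottom carry a sizable part of $F_L$. The interpretation of the nuclear ratio $R_L$ therefore requires control of its dependence on the quark mass.

For massless quarks, saturation models predict geometrical scaling in $Q^2/Q_s^2(x)$, with $Q_s^2=Q_0^2(x_0/x)^\lambda$ [2,3]. The scaling has been extended to charm [4], and the mass is usually included through [5,6]

$$\tau_H=\frac{Q^2+4m^2}{Q_s^2(x_H)},\qquad x_H=x\left(1+\frac{4m^2}{Q^2}\right).\tag{1}$$

The numerator is obtained by freezing the momentum fraction of the quark at $z=1/2$. This step comes with no error bound.

Boroun, Rezaei and Heidari [7] combined this variable with the KLN gluon distribution [8] and collinear coefficient functions. They found that the mass moves the onset of saturation to smaller $x$, that heavy flavors matter for $R_L^{total}$, and that light nuclei show an enhancement.

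Nuclear structure functions have also been computed with nuclear parton distributions [9], leading-twist shadowing [10], dipole models [11,12] and nonlinear evolution [13,14]. For the proton, massive dipole calculations have reached next-to-leading order [15]. Each of these predictions rests on a particular input.

The closest model-independent results are those of Ewerz, von Manteuffel and Nachtmann [16]. They bound ratios of structure functions by the extrema of ratios of photon densities, an idea we also use. They treat the cross sections of different flavors as independent, so their bounds do not determine heavy quarks from light ones. We know of no earlier error bound for heavy-quark scaling of $F_L$.

Here we derive the optimal such bound and its consequences for nuclei. Section II sets out the assumptions and defines the scale $Q_H^2$. Section III proves the scaling relation, its optimality and the ordering of the flavors. Section IV treats $R_L^{total}$ and the KLN model, and Sec. V is a summary.

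## II. Dipole cross section and heavy-quark scale

Write $w=z(1-z)$, $\xi=m^2/Q^2$ and $\epsilon^2=wQ^2+m^2$. In the leading-order dipole picture [17,2], a quark of charge $e_f$ contributes $e_f^2\mathcal F(m,Q^2)$ to $F_L$, where

$$\mathcal F(m,Q^2)=\frac{3Q^4}{2\pi^4}\int_0^1dz\,w^2\int d^2r\,K_0^2(\epsilon r)\,\sigma(r).\tag{2}$$

The dipole cross section $\sigma$ depends on the target and on $x$, but not on $z$ or on the flavor. We take $u,d,s$ to be massless and define

$$R_L(m,Q^2)=\frac{\mathcal F^A(m,Q^2)}{A\,\mathcal F^p(m,Q^2)}.$$

Unless stated otherwise, the quantities being compared contain $\sigma$ at the same $x$. This common value may be $x_H$.

We call a target *admissible* if its dipole gluon distribution is non-negative:

$$\sigma(r)=\int_0^\infty d\mu(k)\,[1-J_0(kr)],\qquad d\mu\ge0,\tag{3}$$

with $0<\int d\mu\,\min(1,k^2)<\infty$. This is the known Fourier-positivity condition [18]. It holds for any non-negatively weighted ensemble of Wilson lines $U$ with $U-1$ square integrable. Indeed, unitarity and Plancherel's theorem give

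$$\sigma=\frac1{N_c}\int d^2y\,\big\langle\|U(\mathbf y+\mathbf r)-U(\mathbf y)\|^2\big\rangle=\frac{2}{N_c}\int\frac{d^2k}{(2\pi)^2}\big\langle\|\tilde U(\mathbf k)\|^2\big\rangle(1-\cos\mathbf k\cdot\mathbf r),$$

where $\|U\|^2=\mathrm{tr}\,UU^\dagger$ and $\tilde U$ is the Fourier transform of $U-1$. The angular average of this expression has the form (3). The Golec-Biernat-Wüsthoff (GBW) and KLN models are admissible. Some fitted parametrizations are not [18].

A Feynman parameter $\alpha$, with $\bar\alpha=1-\alpha$, gives

$$\int d^2r\,K_0^2(\epsilon r)[1-J_0(kr)]=\frac{\pi}{\epsilon^2}\,\phi\!\left(\frac{k^2}{\epsilon^2}\right),\qquad \phi(t)=\int_0^1d\alpha\,\frac{\alpha\bar\alpha t}{1+\alpha\bar\alpha t}.\tag{4}$$

The function $\phi$ is strictly increasing and strictly concave, with $\phi(t)\simeq t/6$ at small $t$ and $\phi(\infty)=1$. The limit $k\to0$ describes a dilute target, $\sigma\propto r^2$, and $k\to\infty$ describes a black one. The mass suppression factors in these two limits are

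$$D(\xi)=\int_0^1\frac{w^2\,dz}{(w+\xi)^2},\qquad B(\xi)=\int_0^1\frac{6w^2\,dz}{w+\xi}.\tag{5}$$

Both equal one at $\xi=0$. We define the heavy-quark scale by

$$Q_H^2=Q^2\,\frac{B(\xi)}{D(\xi)}.\tag{6}$$

With $v=\sqrt{1+4\xi}$ and $L=\frac{2\xi}{v}\ln\frac{v+1}{v-1}$, the integrals are

$$B=1-6\xi(1-L),\qquad D=1-2L+\frac{2\xi(1+L)}{1+4\xi}.\tag{7}$$

We will often use Chebyshev's inequality, in the form of a *reweighting rule*. Let $f$ be monotone, and multiply the weight of an average by a non-negative monotone factor $g$. Then $\langle f\rangle$ cannot decrease if $f$ and $g$ vary in the same sense, and cannot increase if they vary in opposite senses. This follows from the sign of $[f(u)-f(u')][g(u)-g(u')]$.

As a first application, put $h=w/(w+\xi)$. Then $D=\int h^2dz$ and $B=6\xi D+6\int wh^2dz$. The factor $h^2$ increases with $w$, while $h^2/w^2$ decreases. The average of $w$ with weight $h^2$ therefore lies between $\int w\,dz=1/6$ and $\int w^3dz/\int w^2dz=3/14$. Hence

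$$Q^2+6m^2\le Q_H^2\le\tfrac97Q^2+6m^2.\tag{8}$$

To compare different masses, introduce a probability measure and a variable,

$$dP_\xi=\frac{6w^2dz}{B\,(w+\xi)},\qquad s=\frac{6D}{B}(w+\xi).$$

By Eq. (5), the mean of $1/s$ is one for every $\xi$. Equations (2)-(4) now become

$$\mathcal F(m,Q^2)=\frac{D\,Q_H^2}{4\pi^3}\int d\mu(k)\,\Phi_\xi\!\left(\frac{6k^2}{Q_H^2}\right),\qquad\Phi_\xi(t)=\int dP_\xi\,\phi(t/s).\tag{9}$$

By monotone convergence, $\Phi_\xi(t)/t\to1/6$ as $t\to0$ and $\Phi_\xi(t)\to1$ as $t\to\infty$. Neither limit depends on the mass.

## III. Nuclear longitudinal structure function

The worst-case error of replacing the mass by a change of virtuality is measured by the spread

$$\Delta(Q'^2)=\frac{\sup\,\mathcal F(m,Q^2)/\mathcal F(0,Q'^2)}{\inf\,\mathcal F(m,Q^2)/\mathcal F(0,Q'^2)},$$

taken over all admissible targets. It is also the supremum of $R_L(m,Q^2)/R_L(0,Q'^2)$ over admissible pairs of targets.

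**Theorem 1.** Let $m,Q^2>0$ and $C(\xi)=\max_t\Phi_\xi(t)/\Phi_0(t)$.

(a) For every admissible target,

$$1\le\frac{\mathcal F(m,Q^2)}{D(\xi)\,\mathcal F(0,Q_H^2)}\le C(\xi).\tag{10}$$

For every admissible proton and nucleus,

$$\frac1{C(\xi)}\le\frac{R_L(m,Q^2)}{R_L(0,Q_H^2)}\le C(\xi).\tag{11}$$

All four bounds are sharp.

(b) The constant $C_\infty=\sup_\xi C(\xi)$ satisfies

$$1.066<C_\infty<\tfrac{14}{13}<1.077.\tag{12}$$

(c) The spread has its unique minimum at $Q'^2=Q_H^2$, where it equals $C(\xi)$. Moreover,

$$\Delta(Q^2+4m^2)\ge\frac{Q_H^2}{Q^2+4m^2}\ge\frac{Q^2+6m^2}{Q^2+4m^2}.\tag{13}$$

*Proof of (a).* We first show that $\Phi_\xi>\Phi_0$, using the crossing argument of Karlin and Novikoff [19]. Since $dz$ becomes $2\,dw/\sqrt{1-4w}$, the densities of $s$ under $P_\xi$ and $P_0$ are

$$p_\xi(s)\propto\frac{(s-s_-)^2}{s\sqrt{s_+-s}}\quad(s_-<s<s_+),\qquad p_0(s)\propto\frac{s}{\sqrt{3/2-s}}\quad(0<s<\tfrac32).$$

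Here $s_-=6m^2/Q_H^2>0$ and $s_+=\frac32(Q^2+4m^2)/Q_H^2$. Equation (8) gives $s_+<3/2$. On $(s_-,s_+)$ the ratio

$$\frac{p_\xi}{p_0}\propto\left(1-\frac{s_-}{s}\right)^2\sqrt{\frac{3/2-s}{s_+-s}}$$

increases strictly from $0$ to $\infty$. Thus $p_\xi-p_0$ is positive on a single interval $(s_1,s_+)$ and negative on $(0,s_1)\cup(s_+,3/2)$.

Let $c_0+c_1/s$ agree with $\phi(t/s)$ at $s_1$ and $s_+$. Since $\phi(t/s)$ is strictly concave in $1/s$, the difference $\phi(t/s)-c_0-c_1/s$ has the same sign as $p_\xi-p_0$. The two densities have the same normalization and the same mean of $1/s$. Therefore

$$\Phi_\xi(t)-\Phi_0(t)=\int ds\,(p_\xi-p_0)\left[\phi(t/s)-c_0-c_1/s\right]>0.$$

The ratio $\Phi_\xi/\Phi_0$ tends to one at both ends, so it attains its maximum $C(\xi)>1$ at some finite $t_*$.

By Eq. (9), the middle term of Eq. (10) is $\int d\mu\,\Phi_\xi/\int d\mu\,\Phi_0$, with both functions at the same argument. This proves Eq. (10). A measure concentrated at $6k^2=t_*Q_H^2$ attains the upper bound, and $k\to0$ or $k\to\infty$ approaches the lower bound. Dividing the relations for the two targets gives Eq. (11) and its sharpness.

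*Proof of (b).* Jensen's inequality gives $\Phi_\xi\le\phi$. As $\xi\to\infty$ we have $s\to1$ uniformly, so $\Phi_\xi\to\phi$. Hence $C_\infty=\sup_t\phi(t)/\Phi_0(t)$.

For the upper bound, fix $\alpha$ and put $X=\alpha\bar\alpha t$. The integrand of $\phi$ is $X/(1+X)$, and that of $\Phi_0$ is $\int dz\,6wX/(6w+X)$. With $p=|1-2z|$ and $y=(1+2X/3)^{-1}\in(0,1)$, the second divided by the first is

$$g(y)=\frac{3-y}{2}\int_0^1\frac{1-p^2}{1-yp^2}\,dp=1+\sum_{n\ge1}\frac{(4n-6)\,y^n}{(2n-1)(2n+1)(2n+3)}.$$

All coefficients with $n\ge2$ are positive, so $g''\ge4/105$. With $T=\frac2{\sqrt3}\ln(2+\sqrt3)\simeq1.520692$, direct integration gives

$$g(\tfrac34)=\tfrac32-\tfrac38T>0.9297,\qquad 0<g'(\tfrac34)=\tfrac{29}{12}T-\tfrac{11}3<0.0084.$$

Taylor's theorem then yields

$$g(y)\ge g(\tfrac34)-\tfrac{105}{8}\,g'(\tfrac34)^2>0.9287>\tfrac{13}{14}.$$

Integrating over $\alpha$ gives $\Phi_0\ge0.9287\,\phi$, which proves the upper bound.

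For the lower bound, take $t=6$. Then

$$\phi(6)=1-\frac{2}{\sqrt{15}}\,\mathrm{arsinh}\sqrt{3/2}\simeq0.46722,$$

$$\Phi_0(6)=\tfrac32(1-X_0+X_1),\qquad X_n=\int_0^1\!\!\int_0^1\frac{(pq)^{2n}\,dp\,dq}{2-p^2-q^2}.$$

In polar coordinates, with $\Lambda=\ln(2\cos^2\theta/\cos2\theta)$,

$$X_0=\int_0^{\pi/4}\!\Lambda\,d\theta=\mathsf G,\qquad X_1=\int_0^{\pi/4}\!\left(\Lambda\sin^22\theta-2\sin^2\theta-\tfrac12\tan^2\theta\right)d\theta=\frac{\mathsf G}2-\frac14.$$

Here $\mathsf G\simeq0.915966$ is Catalan's constant, and we used $\int_0^{\pi/4}\Lambda\cos4\theta\,d\theta=(2-\pi)/4$, which follows by parts. Thus $\Phi_0(6)=\frac38(3-2\mathsf G)\simeq0.43803$, and $\phi(6)/\Phi_0(6)>1.066$.

*Proof of (c).* Put $\eta=Q_H^2/Q'^2$. For a measure concentrated at one $k$, the ratio $\mathcal F(m,Q^2)/\mathcal F(0,Q'^2)$ is a constant times

$$h_\eta(t)=\Phi_\xi(t)/\Phi_0(\eta t),\qquad h_\eta(0)=1/\eta,\qquad h_\eta(\infty)=1.$$

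The two limits give $\Delta\ge\max(\eta,1/\eta)$. Together with Eq. (8), this proves Eq. (13).

If $\eta<1$, then $\Phi_0(\eta t_*)<\Phi_0(t_*)$, so $h_\eta(t_*)/h_\eta(\infty)>C$. If $\eta>1$, strict concavity gives $\Phi_0(\eta t_*)<\eta\Phi_0(t_*)$, so $h_\eta(t_*)/h_\eta(0)>C$. For $\eta=1$, part (a) gives $\Delta=C$. ∎

The right side of Eq. (13) tends to $3/2$ for $Q^2\ll m^2$. The scale $Q_H^2$ thus reduces the worst-case error from at least 50% to less than 7.7%.

Now suppose that $\sigma^A=S_A\,n(rQ_{sA})$, with area $S_A$ and $Q_{sA}^2=A^{1/3}Q_s^2$. Massless quarks then obey $\mathcal F^A(0,Q^2)=S_AQ^2f(Q^2/Q_{sA}^2)$ for some function $f$. Equation (10) extends this scaling law to every mass, with the same function:

$$f(\tau_*)\le\frac{\mathcal F^A(m,Q^2)}{S_AQ^2B(\xi)}\le\frac{14}{13}f(\tau_*),\qquad\tau_*=\frac{Q_H^2}{Q_{sA}^2(x_H)}.\tag{14}$$

The transition between the linear and nonlinear regions, $\tau_*=1$, lies at

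$$x_c=\frac{x_0}{1+4\xi}\left(\frac{A^{1/3}Q_0^2}{Q_H^2}\right)^{1/\lambda}.\tag{15}$$

For charm with $m_c=1.4$ GeV and $\lambda=0.25$, this is below the value given by $\tau_H=1$ by factors of about $4.5$, $3.2$ and $1.6$ at $Q^2=2$, $10$ and $100\ \mathrm{GeV}^2$.

We turn to the direction of the mass effect. Heavy quarks form smaller dipoles and have long been expected to be less shadowed [17]. To prove this, square the representation $K_0(\epsilon r)=\frac12\int_0^\infty dt\,t^{-1}e^{-\epsilon^2t-r^2/4t}$. Set $t_1=\alpha l$, $t_2=\bar\alpha l$ and $\alpha=(1+e^{-\theta})^{-1}$. The result is

$$K_0^2(\epsilon r)=\frac12\int_0^\infty\frac{dl}{l}\,e^{-\epsilon^2l}\,\kappa(r^2/l),\qquad\kappa(u)=\frac12\int_{-\infty}^\infty d\theta\,e^{-u\cosh^2(\theta/2)}.$$

Equation (2) becomes

$$\mathcal F(m,Q^2)=\frac{3Q^4}{2\pi^3}\int_0^\infty dl\,e^{-m^2l}\,\chi(Q^2l)\,\Sigma(l),\tag{16}$$

where

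$$\chi(u)=\int_0^1dz\,w^2e^{-uw},\qquad\Sigma(l)=\frac1{2\pi l}\int d^2r\,\kappa(r^2/l)\,\sigma(r).$$

Thus $\Sigma(l)$ is the cross section smeared over dipoles of squared size of order $l$. We impose the *shadowing condition*

$$\rho(l)=\frac{\Sigma^A(l)}{A\,\Sigma^p(l)}\quad\text{is non-increasing in }l.\tag{17}$$

**Theorem 2.** Condition (17) holds whenever $\sigma^A(r)/\sigma^p(r)$ is non-increasing in $r$. Under this condition, $R_L(m,Q^2)$ is non-decreasing in $m$, so that

$$R_L^{light}\le R_L^c\le R_L^b\le R_L^t.\tag{18}$$

In addition, $R_L(m,Q^2)\ge R_L(0,Q^2+4m^2)$.

*Proof.* Prékopa's theorem [20] states that integrating a log-concave function over some of its variables leaves a log-concave function. The exponent $e^y\cosh^2(\theta/2)=(e^{y+\theta}+2e^y+e^{y-\theta})/4$ is convex in $(y,\theta)$. Hence $\kappa(e^y)$ is log-concave, and $\kappa(r^2/l_2)/\kappa(r^2/l_1)$ is non-decreasing in $r$ for $l_2>l_1$. Now $\rho(l)$ is the average of $\sigma^A/(A\sigma^p)$ with weight $\kappa(r^2/l)\,\sigma^p\,d^2r$. The reweighting rule gives Eq. (17).

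By Eq. (16), $R_L(m,Q^2)$ is the average of $\rho$ with weight $e^{-m^2l}\chi(Q^2l)\Sigma^p(l)\,dl$. Raising $m$ multiplies this weight by a decreasing function of $l$, which proves Eq. (18).

For the last statement, put $E=m^2+Q^2/4$ and use $\epsilon^2$ as the integration variable in $\chi$. The ratio $e^{-m^2l}\chi(Q^2l)/\chi(4El)$ is then a constant times the average of $[\max(0,1-m^2/\epsilon^2)]^2$, with weight

$$\epsilon^4(E-\epsilon^2)^{-1/2}e^{-\epsilon^2l}\,d\epsilon^2,\qquad0<\epsilon^2<E.$$

The averaged function is non-decreasing in $\epsilon^2$, so the ratio is non-increasing in $l$. Reweighting the average of $\rho$ by this ratio gives the claim. ∎

The hypothesis holds for the Glauber form

$$\sigma^A=2\int d^2y\,\left[1-e^{-AT_A(\mathbf y)\sigma^p/2}\right]$$

with any thickness function $T_A$ and any increasing $\sigma^p(r)$, because $(1-e^{-u})/u$ decreases. In all such models, the replacement $Q^2\to Q^2+4m^2$ overestimates the shadowing of heavy quarks.

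## IV. Total longitudinal structure function

The squared charges of the light quarks add up to $2/3$. For the heavy flavors $H=c,b,t$, put $n_H=\frac32e_H^2=\frac23,\frac16,\frac23$ and

$$\mathcal B=\sum_Hn_HB(\xi_H),\qquad\mathcal D=\sum_Hn_HD(\xi_H).$$

From massless quantities alone, form

$$\hat F=\tfrac23\,\mathcal F(0,Q^2)+\sum_He_H^2\,D(\xi_H)\,\mathcal F(0,Q_H^2),\qquad\hat R_L=\frac{\hat F^A}{A\hat F^p}.\tag{19}$$

**Theorem 3.** Let the proton and the nucleus be admissible.

(a) With $\delta=\mathcal B/[14(1+\mathcal B)]$,

$$1-\delta\le\frac{R_L^{total}}{\hat R_L}\le\frac1{1-\delta}.\tag{20}$$

(b) With $M=(1+\mathcal B)/(1+\mathcal D)$,

$$\frac1M\le\frac{R_L^{total}}{R_L^{light}}\le M.\tag{21}$$

Both bounds are sharp. Under condition (17), the lower bound improves to $1$.

(c) For all masses and all $Q^2$, with $N=\sum_Hn_H$,

$$M\le\tfrac12\left(1+\sqrt{1+6N/5}\right).\tag{22}$$

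*Proof.* Inverting the Laplace transform in Eq. (4) gives

$$\Sigma(l)=\int d\mu(k)\,\psi(k^2l),\qquad\psi(u)=\int_0^1d\alpha\,(1-e^{-\alpha\bar\alpha u}).$$

Hence $\Sigma$ increases and $\Sigma/l$ decreases. By Eq. (16), $\mathcal F(m,Q^2)/\mathcal F(0,Q^2)$ is the average of $e^{-m^2l}$ with weight $\chi\Sigma\,dl$. This average equals $B$ for $\Sigma=1$ and $D$ for $\Sigma=l$. The reweighting rule gives

$$D(\xi)\le\frac{\mathcal F(m,Q^2)}{\mathcal F(0,Q^2)}\le B(\xi).\tag{23}$$

The lower and upper values are approached for $k\to0$ and $k\to\infty$, simultaneously for all masses.

It follows that $F_L^{total}/F_L^{light}$ lies between $1+\mathcal D$ and $1+\mathcal B$ for each target. This proves Eq. (21) and its sharpness. The ratio $R_L^{total}$ is an average of the single-flavor ratios, so Eq. (18) gives the improved lower bound.

By Theorem 1, $0\le F_L^{total}-\hat F\le F_L^{heavy}/14$. By Eq. (23), $F_L^{heavy}/F_L^{total}\le\mathcal B/(1+\mathcal B)$. Hence $1-\delta\le\hat F/F_L^{total}\le1$ for each target, which proves (a).

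For (c), the Cauchy-Schwarz inequality and $\int w^2dz=1/30$ give $(B/6)^2\le D/30$, that is, $D\ge\frac56B^2$. By convexity, $\mathcal D\ge5\mathcal B^2/(6N)$. The maximum of $(1+\mathcal B)/[1+5\mathcal B^2/(6N)]$ over $\mathcal B$ is the right side of Eq. (22). ∎

For charm and bottom, $N=5/6$ and $\mathcal B<5/6$. Therefore $M\le(1+\sqrt2)/2<1.21$, and $\delta<5/154$, so Eq. (19) is accurate to 3.4%. Since $B(\xi)\le1/(5\xi)$, top adds at most $2Q^2/(15m_t^2)$ to $M$. This is below $5\times10^{-4}$ for $Q^2\le100\ \mathrm{GeV}^2$.

Table 1 lists values at the virtualities considered in Ref. [7]. At $Q^2=2\ \mathrm{GeV}^2$, heavy quarks change the nuclear ratio by less than 10%, however small the common value of $x$ is.

**Table 1.** Values of the closed formulas above for charm and bottom, with $m_c=1.4$ GeV and $m_b=4.75$ GeV. Scales are in $\mathrm{GeV}^2$.

| $Q^2$ | $Q^2+4m_c^2$ | $Q_H^2$ (charm) | $Q_H^2$ (bottom) | $M$ | $\delta$ |
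|---|---|---|---|---|---|
| 2 | 9.84 | 14.3 | 138 | 1.097 | 0.007 |
| 10 | 17.84 | 23.9 | 148 | 1.179 | 0.018 |
| 100 | 107.84 | 121 | 258 | 1.100 | 0.029 |

Suppose instead that each heavy flavor is evaluated at its own $x_H$, and that $\sigma(x_H,r)\le\sigma(x,r)$. Then $0\le F_L^{heavy}/F_L^{light}\le\mathcal B$ still holds. Equation (20) is unchanged if each heavy term of $\hat F$ is taken at its $x_H$. Equation (21) holds with $1+\mathcal B$ in place of $M$.

Finally we consider the KLN gluon distribution in the form used in Ref. [7],

$$G(x,Q^2)\propto\frac{S\,(1-x)^4}{\alpha_s(Q_s^2)}\min(Q^2,Q_s^2),$$

with $S\to A^{2/3}S$ and $Q_s^2\to A^{1/3}Q_s^2$ for a nucleus. In the dipole picture $d\mu\propto(\partial G/\partial k^2)\,dk^2/k^2$, and we take the same constant of proportionality for both targets. This measure is non-negative, so Theorems 1 and 3 apply.

With $\Psi(u)=\int_0^u\psi(u')\,du'/u'$, we obtain

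$$\rho(l)=\gamma_A\,\frac{\Psi(A^{1/3}Q_s^2l)}{A^{1/3}\,\Psi(Q_s^2l)},\qquad\gamma_A=\frac{\alpha_s(Q_s^2)}{\alpha_s(Q_{sA}^2)}.$$

To check condition (17), write $d\alpha=\alpha\bar\alpha\,d\theta$. The function $\ln(\alpha\bar\alpha)$ is concave in $\theta$, and $1-\exp(-e^y)$ is increasing and log-concave in $y$. The integrand of $\psi$ is therefore log-concave in $(\ln u,\theta)$. Two applications of Prékopa's theorem show that $\psi(e^y)$ and $\Psi(e^y)$ are log-concave. Hence $\rho$ is non-increasing.

Since $\Psi$ increases and $\Psi/u$ decreases, Theorem 2 gives

$$\gamma_AA^{-1/3}\le R_L^{light}\le R_L^c\le R_L^b\le R_L^t\le\gamma_A.\tag{24}$$

An enhancement above one can thus arise only from $\gamma_A>1$, that is, from the running coupling in the normalization of the ansatz. The same holds for the collinear formulas of Ref. [7]. With a fixed coupling in the ansatz one has $G^A\le AG^p$, and the leading-order coefficient functions are non-negative.

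## V. Summary

For any target with a non-negative dipole gluon distribution, the heavy-quark part of $F_L$ is given by the massless structure function at $Q_H^2=Q^2B/D$, up to a factor smaller than $1.077$. No other single virtuality does as well. The best uniform constant lies between $1.066$ and $1.077$.

As a consequence, light quarks determine $R_L^{total}$ with charm and bottom to 3.4%. The effect of the heavy flavors on this ratio, studied within one model in Ref. [7], is bounded sharply by Eq. (21). Under the shadowing condition, which the Glauber and KLN models satisfy, they can only raise the ratio.

These statements assume the leading-order photon wave function and eikonal scattering, which requires small $x_H$. Within that framework they include all multiple scatterings and any small-$x$ evolution that preserves Eq. (3). They do not cover next-to-leading-order wave functions [15], finite-energy corrections [21], or the $x$ convolution of collinear factorization. A measured violation of Eq. (11) at the LHeC would point to such corrections, since no admissible change of the saturation model could remove it.
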